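\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\tube}{\mathsf{tube}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{Products of zero-dimensional ordered spaces\\ need not be strongly zero-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

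\begin{document}
\maketitle

\begin{abstract}
We solve the product problem for strong zero-dimensionality in the class of ordered spaces. In ZFC, we construct a strongly zero-dimensional linearly ordered space whose product with the Baire space of weight $\cc$ has positive covering dimension. By the same method we prove that the countable power of the Michael line has positive covering dimension, and so does a countable product of stationary subsets of $\omega_1$.
\end{abstract}

\section{Introduction}

A Tychonoff space $X$ is \emph{strongly zero-dimensional} iff for every continuous $f\colon X\to[0,1]$ some clopen set contains $f^{-1}(0)$ and misses $f^{-1}(1)$. For nonempty $X$ this means that the covering dimension\footnote{Covering dimension is defined here by finite cozero covers, so $\dim X=\dim\beta X$.} of $X$ is zero. The product problem asks whether this property is preserved by products. M.\,L.\,Wage~\cite{Wage} and T.\,C.\,Przymusi\'nski~\cite{Prz} showed that in general it is not; see~\cite{Char} for later examples.

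Products of ordered spaces often fail to be normal, but the known results on their dimension are positive. Powers of the Sorgenfrey line are strongly zero-dimensional by the work of S.\,Mr\'owka, P.\,Nyikos, and J.\,Terasawa in the early 1970s~\cite{Mrowka,NyikosS,Ter}. A.\,A.\,Fora~\cite{Fora} extended this to all subspaces of the countable power. W.\,G.\,Fleissner, N.\,Kemoto, and J.\,Terasawa~\cite{FKT} proved that finite products of subspaces of ordinals are strongly zero-dimensional, and N.\,Kemoto and P.\,J.\,Szeptycki~\cite{KS} proved the same for arbitrary products of ordinals. These results leave open whether every product of zero-dimensional GO-spaces\footnote{A GO-space is a subspace of a linearly ordered space. Zero-dimensional GO-spaces are strongly zero-dimensional.} is strongly zero-dimensional and, in particular, whether every product of subspaces of ordinals is. To the best of our knowledge, neither question has been decided before.

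We answer both questions in the negative. Two factors are enough: one is a first countable non-archimedean linearly ordered space, and the other is a completely metrizable linearly ordered space (Theorem~\ref{teo.two}). The countable power of the Michael line\footnote{The Michael line is the real line with every irrational point made isolated.} is another counterexample, although all its finite powers are strongly zero-dimensional (Theorem~\ref{teo.M}). Finally, the theorem of Fleissner, Kemoto, and Terasawa fails for countably many factors, even for subspaces of $\omega_1$ (Theorem~\ref{teo.ord}). In each case we show that the dimension is positive; we do not compute its exact value.

All three results come from Proposition~\ref{prop.main}. Its proof builds a point on the boundary of a given clopen set by successive approximations, a strategy that goes back to P.\,Erd\H{o}s~\cite{Erdos}. The approximations are organized as a reverse induction in the sense of M.\,Patrakeev~\cite{Pat}. We also use the closed discrete diagonal and the category argument from E.\,Michael's non-normal product~\cite{Mich63}. The ordered space in Theorem~\ref{teo.two} is a variant of a lexicographic construction of H.\,R.\,Bennett~\cite{Ben}.

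\section{Track systems}\label{sect.tracks}

Our terminology follows~\cite{Eng} and~\cite{Kech}. All spaces are Tychonoff. The \emph{Baire space} $B(\kappa)$ is the countable power of the discrete space of infinite cardinality $\kappa$.

\begin{remark}\label{rem.retract}
A retract of a strongly zero-dimensional space is strongly zero-dimensional. A nonempty clopen subspace is a retract, and a product of retracts is a retract of the product.\hfill$\qed$
\end{remark}

\begin{notation}\mbox{}
\begin{itemize}
\item $A$ is the set of dyadic rationals in $(0,1]$.
\item $\II$ is the set of intervals $[k2^{-n},(k+1)2^{-n}]$, where $n\in\omega$ and $k\in\{0,\dots,2^n-1\}$.
\end{itemize}
\end{notation}

\noindent Note that a point of $A$ lies strictly between the endpoints of only finitely many members of~$\II$.

\begin{definition}
Let $E$ be an infinite set, whose elements we call \emph{labels}.
\begin{itemize}
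\item A \emph{track} is a function $\ell\colon\{a_1,\dots,a_j\}\to E$, where $j\in\omega$, $0=a_0<a_1<\dots<a_j$, and $[a_i,a_{i+1}]\in\II$ for all $i<j$.
\item These intervals are the \emph{steps} of $\ell$. We put $|\ell|:=j$ and $\en(\ell):=a_j$. In particular, $\varnothing$ is a track and $\en(\varnothing)=0$.
\item The tracks $\ell\res\{a_1,\dots,a_i\}$, $i\leqslant j$, are the \emph{initial segments} of $\ell$. If $j>0$, then $\ell^-$ is the initial segment with $j-1$ steps.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{track system} on a space $X$ assigns to each track $\ell$ a clopen, possibly empty, set $N(\ell)\subseteq X$ so that $N(\varnothing)=X$ and $N(\ell')\subseteq N(\ell)$ whenever $\ell$ is an initial segment of $\ell'$.

The system is \emph{thin} iff for every $p\in X$ and every nonempty open interval $J\subseteq(0,1)$ there are a neighbourhood $O$ of $p$ and a finite set $F\subseteq A\cap J$ such that
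\[
O\cap N(\ell)=\varnothing\quad\text{for every track $\ell$ with }F\subseteq\dom(\ell).
\]

The system is \emph{rich} iff for each track $\ell$ one can specify a family, possibly empty, of nonempty subsets of $N(\ell)$, called \emph{$\ell$-large}, so that the following hold.
\begin{itemize}
\item[R0.] Some set is $\varnothing$-large.
\item[R1.] If $H$ is $\ell$-large and $X$ is the union of disjoint clopen sets $V_0$ and $V_1$, then some $\ell$-large subset of $H$ lies in $V_0$ or in $V_1$.
\item[R2.] If $H$ is $\ell$-large, $I\in\II$, and $\min I=\en(\ell)$, then there is $e\in E$ such that $H$ has an $\ell'$-large subset, where $\ell':=\ell\cup\{(\max I,e)\}$.
\item[R3.] There is a rule $\sigma$ with the following properties. It assigns an $\ell_n$-large subset of $H_n$ to each sequence $\langle\ell_i,H_i\rangle_{i\leqslant n}$ in which $H_i$ is $\ell_i$-large and $H_0\supseteq\dots\supseteq H_n$. If an infinite sequence of this kind satisfies $H_{n+1}\subseteq\sigma(\langle\ell_i,H_i\rangle_{i\leqslant n})$ for all $n$, then $\bigcap_nH_n\neq\varnothing$.
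\end{itemize}
\end{definition}

\begin{proposition}\label{prop.main}
If a space $X$ has a thin and rich track system with set of labels $E$, then $X\times B(|E|)$ is not strongly zero-dimensional.
\end{proposition}

We postpone the proof to Section~\ref{sect.proof}. There we define a function on the product that measures how far a track can go. Thinness makes this function continuous, and richness prevents a clopen set from separating its values $0$ and $1$.

\section{A product of two ordered spaces}

\begin{notation}\label{nota.P}
Let $Z$ be $\RR$ or $2^\omega$, and let $Q$ be a countable dense subset of $Z$.
\begin{itemize}
\item $P:=Z\setminus Q$, with the topology inherited from $Z$. We fix a homeomorphism $h\colon P\to\omega^\omega$.
\item $C_n(e):=\{v\in P:h(v)\res n=h(e)\res n\}$ for $e\in P$ and $n\in\omega$.
\end{itemize}
Let $\Lambda$ be a countably infinite set and $k$ a finite partial function from $\Lambda$ to $P$.
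\begin{itemize}
\item $[k]:=\{x\in P^\Lambda:k\subseteq x\}$.
\item A set is \emph{$k$-fat} iff it is a nonmeagre $G_\delta$-subset of the Polish space $[k]$.
\end{itemize}
\end{notation}

\noindent Since $P$ and $Q$ are dense in $Z$, every nonempty open subset of $P$ has a point of $Q$ in its closure in $Z$. The next lemma collects the facts on category that we need; it is proved in Section~\ref{sect.lemmas}.

\begin{lemma}\label{lem.cat}
Let $H$ be $k$-fat.
\begin{itemize}
\item[\textup{a.}] Suppose that $[k]=\bigcup_n(S^0_n\cup S^1_n)$ and $S^i_n\subseteq S^i_{n+1}$ for all $i$ and $n$. Suppose also that for no $n$ are $S^0_n$ and $S^1_n$ dense in the same nonempty open subset of $[k]$. Then, for some $i<2$, the set $H\cap\bigcup_nS^i_n$ has a $k$-fat subset.
\item[\textup{b.}] For each $a\in\Lambda\setminus\dom(k)$ there is a Cantor set $C\subseteq P$ such that $H\cap[k']$ is $k'$-fat whenever $k'=k\cup\{(a,e)\}$ with $e\in C$.
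\item[\textup{c.}] Condition \textup{(R3)} holds with finite partial functions in place of tracks and fat sets in place of large sets.
\end{itemize}
\end{lemma}

Recall that a space is \emph{non-archimedean} iff it has a base in which any two members are disjoint or comparable by inclusion. Such spaces are hereditarily paracompact and strongly zero-dimensional, see~\cite{NyikosNA}. The space $B(\cc)$ is non-archimedean and completely metrizable. It is also linearly orderable: order the discrete factor as $\cc$ consecutive copies of $\ZZ$ and the power lexicographically.

\begin{theorem}\label{teo.two}
There is a first countable non-archimedean linearly ordered space $T$ such that $T\times B(\cc)$ is not strongly zero-dimensional.
\end{theorem}

\begin{proof}
Let $Z=\RR$ and let $Q$ be the set of rationals. Put
\[
T:=\{t\cat r:t\in P^{<\omega},\ r\in Q\}\ \cup\ \{x\cat m:x\in P^\omega,\ m\in\ZZ\}.
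\]
No member of $T$ is a proper initial segment of another. Order $T$ lexicographically and give it the order topology. For $t\in P^j$ and $W\subseteq\RR$, put
\[
T(t,W):=\{z\in T:t\subsetneq z\text{ and }z(j)\in W\},\qquad T(t):=T(t,\RR).
\]
The points $x\cat m$ are isolated. The sets $T(t,W)$, where $W$ is an open interval containing $r$, form a neighbourhood base at $t\cat r$. It follows that $T$ is first countable and that each $T(t)$ is clopen. The singletons of isolated points, together with the sets $T(t,W)$ in which
\[
W=\big[\sqrt2+i2^{-n},\ \sqrt2+(i+1)2^{-n}\big),\qquad i\in\ZZ,\ n\in\omega,
\]
form a base which shows that $T$ is non-archimedean.

Put $X:=T\times P^\omega$ and $E:=P$. The space $P^\omega\times B(\cc)$ is homeomorphic to $B(\cc)$, so by Proposition~\ref{prop.main} it suffices to find a thin and rich track system on $X$.

For $t\in P^j$, put
\[
C(t):=\{y\in P^\omega:y(i)\in C_j(t(i))\text{ for all }i<j\}.
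\]
The clopen sets $C(x\res n)$ form a decreasing base at $x\in P^\omega$, and $y\in C(x\res n)$ iff $x\in C(y\res n)$. The usual construction of Bernstein sets gives a function $\nu\colon P\to A$ that maps every Cantor subset of $P$ onto $A$. Call a track $\ell$ \emph{proper} iff $\nu(\ell(a))=a$ for all $a\in\dom(\ell)$, and let $t_\ell:=\langle\ell(a_1),\dots,\ell(a_j)\rangle$ be its sequence of labels. Define a track system by
\[
N(\ell):=\begin{cases}T(t_\ell)\times C(t_\ell)&\text{if $\ell$ is proper,}\\ \varnothing&\text{otherwise.}\end{cases}
\]

First we check that it is thin. Let $(z,y)\in X$ and an interval $J$ be given.

\emph{Case 1.} $z=x\cat m$, where $x\in P^\omega$. Put $O:=\{z\}\times P^\omega$. If $N(\ell)$ meets $O$, then $\ell$ is proper and $t_\ell\subseteq x$. A proper track is determined by its sequence of labels, so of any two such tracks one is an initial segment of the other. Hence the union of their domains is finite or has order type $\omega$. Take $a\in A\cap J$ outside this union and put $F:=\{a\}$.

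\emph{Case 2.} $z=t\cat r$, where $t\in P^j$ and $r\in Q$. Since $r\neq y(j)$, there are an open interval $W\ni r$ and $n>j$ such that $W\cap C_n(y(j))=\varnothing$. Put
\[
O:=T(t,W)\times\{y'\in P^\omega:y'(j)\in C_n(y(j))\}.
\]
Suppose that $|\ell|\geqslant n$ and $N(\ell)$ meets $O$. Then the label $e:=t_\ell(j)$ belongs to $W$. Also $C_n(e)$ meets $C_n(y(j))$, so $e\in C_n(y(j))$. This is impossible, so any $F\subseteq A\cap J$ of size $n$ works.

Now we check that the system is rich. Identify each $x\in P^\omega$ with the point $(x\cat0,x)$ of $X$. Declare a set $\ell$-large iff $\ell$ is proper and the set is $t_\ell$-fat, where $\Lambda=\omega$. Such sets lie in $N(\ell)$, condition (R0) is clear, and (R3) follows from Lemma~\ref{lem.cat}(c). For (R2), apply Lemma~\ref{lem.cat}(b) to the coordinate $|\ell|$ and choose $e$ in the resulting Cantor set with $\nu(e)=\max I$.

For (R1), let $\ell$ be proper, $t:=t_\ell$, and $j:=|\ell|$. Given $V_0$ and $V_1$, put
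\[
S^i_n:=\big\{x\in[t]:\{x\cat0\}\times C(x\res n)\subseteq V_i\big\}.
\]
These sets increase with $n$ and cover $[t]$, and $S^i_n\subseteq V_i$ under our identification. By Lemma~\ref{lem.cat}(a) it is enough to rule out that $S^0_n$ and $S^1_n$ are dense in the same nonempty open subset of $[t]$. If they are, we may take this subset to be $[t]\cap C(y\res m)$, where $y\in[t]$ and $m>\max\{n,j\}$. Choose $r\in Q$ in the closure of $C_m(y(j))$. For each $i<2$ and each open interval $W\ni r$, there is $x\in S^i_n\cap C(y\res m)$ with $x(j)\in W$. Then $y\in C(x\res n)$, so
\[
(x\cat0,\,y)\ \in\ V_i\cap\big(T(t,W)\times\{y\}\big).
\]
Thus $(t\cat r,\,y)$ lies in the closures of both $V_0$ and $V_1$, a contradiction.
\end{proof}

\section{The Michael line and subspaces of $\omega_1$}

In countable products we obtain thinness from a well-ordering of the labels.

\begin{notation}\label{nota.G}
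Let $(E,\prec)$ be an infinite well-ordered set, and let $\hat e$, $e\in E$, be distinct points of a space $G$. For each $e$, let $K_0(e)\supseteq K_1(e)\supseteq\dots$ be a clopen base at $\hat e$.
\begin{itemize}
\item A track $\ell$ is \emph{increasing} iff $\ell(a)\prec\ell(b)$ for all $a<b$ in $\dom(\ell)$.
\item $N(\ell):=\{g\in G^A:g(a)\in K_{|\ell|}(\ell(a))\text{ for all }a\in\dom(\ell)\}$ if $\ell$ is increasing, and $N(\ell):=\varnothing$ otherwise.
\item We identify $e$ with $\hat e$, so that $E^A\subseteq G^A$, and put $[\ell]:=\{x\in E^A:\ell\subseteq x\}$.
\end{itemize}
Given a track $\ell$ and complementary clopen sets $V_0,V_1\subseteq G^A$, fix finite sets $F_0\subseteq F_1\subseteq\dots$ with union $A\setminus\dom(\ell)$.
\begin{itemize}
\item $\tube_n(x):=\{g\in G^A:\ell\subseteq g\text{ and }g(a)\in K_n(x(a))\text{ for all }a\in F_n\}$ for $x\in[\ell]$.
\item $S^i_n:=\{x\in[\ell]:\tube_n(x)\subseteq V_i\}$.
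\end{itemize}
\end{notation}

\noindent Note that $N$ is a track system on $G^A$ and that $[\ell]\subseteq N(\ell)$ for increasing $\ell$. The sets $S^i_n$ increase with $n$ and cover $[\ell]$, and $S^i_n\subseteq V_i$.

\begin{lemma}\label{lem.thin}
Suppose that
\begin{itemize}
\item[$(*)$] every point of $G$ has a neighbourhood that, for some $n$, meets $K_n(e)$ for at most one $e\in E$.
\end{itemize}
Then the track system of Notation~\ref{nota.G} is thin.
\end{lemma}

\begin{proof}
Let $g\in G^A$ and an interval $J$ be given. For each $a\in A\cap J$ choose a neighbourhood $O_a$ of $g(a)$, a number $n_a$, and a label $e_a$ such that $O_a\cap K_{n_a}(e)=\varnothing$ for all $e\neq e_a$. The set $A\cap J$ is not well-ordered, so it contains points $a<b$ for which $e_a\prec e_b$ fails. Take a finite $F\subseteq A\cap J$ that contains $a$ and $b$ and has at least $\max\{n_a,n_b\}$ elements. Put $O:=\{g':g'(a)\in O_a,\ g'(b)\in O_b\}$. If $F\subseteq\dom(\ell)$ and $N(\ell)$ meets $O$, then $\ell$ is increasing, $\ell(a)=e_a$, and $\ell(b)=e_b$. This contradicts the choice of $a$ and $b$.
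\end{proof}

For $Z$, $Q$, and $P$ as in Notation~\ref{nota.P}, let $M(Z,Q)$ be the space $Z$ with all points of $P$ made isolated. The Michael line is $M(\RR,\mathbb{Q})$.

\begin{theorem}\label{teo.M}
The countable power of the Michael line is not strongly zero-dimensional. The same holds for every space $M(Z,Q)$.
\end{theorem}

\begin{proof}
Put $M:=M(Z,Q)$ and $G:=M\times P$, where $P$ keeps its Polish topology. Let $E:=P$, well-ordered in type $\cc$, and put
\[
\hat e:=(e,e),\qquad K_n(e):=\{e\}\times C_n(e).
\]
To check $(*)$, let $(u,v)\in G$. If $u\in P$, then $\{u\}\times P$ meets $K_0(e)$ only for $e=u$. If $u\in Q$, choose an open set $W\ni u$ in $Z$ and $n$ with $W\cap C_n(v)=\varnothing$. Then $W\times C_n(v)$ meets no $K_n(e)$. So the track system on $G^A$ is thin by Lemma~\ref{lem.thin}.

Declare a set $\ell$-large iff $\ell$ is increasing and the set is $\ell$-fat in the Polish space $P^A$. Condition (R0) is clear, and (R3) follows from Lemma~\ref{lem.cat}(c). Condition (R2) follows from Lemma~\ref{lem.cat}(b), because a Cantor set has cardinality $\cc$ and so contains a label above all labels of $\ell$.

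For (R1) we use Lemma~\ref{lem.cat}(a). Suppose that $S^0_n$ and $S^1_n$ are both dense in a nonempty basic open set
\[
\{x\in[\ell]:x(a)\in W_a\text{ for all }a\in A\setminus\dom(\ell)\}.
\]
Shrinking this set, we may assume that for each $a\in F_n$ there is $v_a\in P$ with $W_a\subseteq C_n(v_a)$. For these $a$, choose $r_a\in Q$ in the closure of $W_a$ in $Z$. Take any $g\in G^A$ such that $\ell\subseteq g$ and $g(a)=(r_a,v_a)$ for all $a\in F_n$.

Let $i<2$. There are points $x\in S^i_n$ for which $x(a)$ lies in $W_a$ and is as close to $r_a$ as we wish, simultaneously for all $a\in F_n$. For such $x$, replace $g(a)$ by $(x(a),v_a)$ for each $a\in F_n$. The resulting point belongs to $\tube_n(x)\subseteq V_i$. Hence $g$ lies in the closures of both $V_0$ and $V_1$, a contradiction.

By Proposition~\ref{prop.main}, the space $G^A\times B(\cc)$ is not strongly zero-dimensional. It is homeomorphic to $M^\omega\times B(\cc)$. A Cantor subset of $P$ is a clopen discrete subspace of $M$ of cardinality $\cc$. So $M^\omega\times B(\cc)$ is homeomorphic to a retract of $M^\omega$, and Remark~\ref{rem.retract} completes the proof.
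\end{proof}

\begin{remark}
The finite powers of the Michael line $M$ are paracompact~\cite{Mich71} and strongly zero-dimensional. In fact, every open cover of $M^n$ is refined by a clopen partition. By induction on $n$, each hyperplane $\{x:x(i)=r\}$ with rational $r$ has a clopen partition whose pieces, multiplied by suitable clopen neighbourhoods of $r$, lie in members of the cover. This gives countably many discrete families of clopen sets that together cover all non-isolated points. Subtract from the members of each family the union of the preceding families, and add the remaining singletons.
\end{remark}

\begin{corollary}
Let $Y\subseteq2^\omega$ be analytic, and let $M_Y$ be the space $2^\omega$ with all points of $Y$ made isolated. Then $M_Y^\omega$ is strongly zero-dimensional iff $Y$ is an $F_\sigma$-set in $2^\omega$.
\end{corollary}

\begin{proof}
If $Y$ is $F_\sigma$, then $M_Y$ has a $\sigma$-discrete clopen base. So does $M_Y^\omega$, which is therefore metrizable and strongly zero-dimensional.

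If $Y$ is not $F_\sigma$, then by Hurewicz's theorem~\cite[21.18]{Kech} there is a Cantor set $C\subseteq2^\omega$ such that $C\setminus Y$ is countable and dense in $C$. For each finite sequence that has an extension in $C$, fix one such extension. Send each $z\notin C$ to the extension fixed for the longest initial segment of $z$ that has one. This defines a retraction of $2^\omega$ onto $C$ that is locally constant outside $C$. So it is also a retraction of $M_Y$ onto $M(C,C\setminus Y)$. Now apply Theorem~\ref{teo.M} and Remark~\ref{rem.retract}.
\end{proof}

\begin{theorem}\label{teo.ord}
There are countably many stationary subspaces of $\omega_1$ whose product is not strongly zero-dimensional.
\end{theorem}

\begin{proof}
Let $E$ be the set of countable successor ordinals with its usual order. Let $L_0\supseteq L_1\supseteq\dots$ be stationary sets of countable limit ordinals with empty intersection. Put
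\[
G:=\prod_{n\in\omega}(L_n\cup E),\qquad \hat e:=\langle e,e,\dots\rangle,\qquad
K_n(e):=\{u\in G:u(0)=\dots=u(n)=e\}.
\]
Every constant sequence in $G$ has the form $\hat e$, and its neighbourhood $K_0(e)$ misses $K_0(e')$ for $e'\neq e$. Any other point lies, for some $n$, in the open set $\{u:u(0)\neq u(n)\}$, which meets no $K_n(e)$. So $(*)$ holds, and the track system on $G^A$ is thin.

For an increasing track $\ell$, the $\ell$-large sets will be
\[
H(\ell,\beta):=\{x\in[\ell]:x(a)>\beta\text{ for all }a\in A\setminus\dom(\ell)\},\qquad\beta<\omega_1.
\]
Other tracks have no large sets. Conditions (R0) and (R2) are clear. For (R3), let $\sigma$ return the last set of the sequence. If the sets $H(\ell_n,\beta_n)$ decrease, then $\ell_0\subseteq\ell_1\subseteq\dots$. We get a common point of these sets by extending $\bigcup_n\ell_n$ to $A$ with a label greater than all $\beta_n$.

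Suppose that (R1) fails for $\ell$, $V_0$, and $V_1$. Then for each $\beta<\omega_1$ there are $n(\beta)\in\omega$ and points $x^i_\beta\in H(\ell,\beta)\cap S^i_{n(\beta)}$, $i<2$. Fix $n$ such that the set $\Gamma:=\{\beta:n(\beta)=n\}$ is uncountable. All ordinals $\delta$ in some closed unbounded set have the following property: for every $\alpha<\delta$ there is $\beta\in\Gamma$ with
\[
\alpha<x^i_\beta(a)<\delta\quad\text{for all }a\in F_n\text{ and }i<2.
\]
Choose such a $\delta$ in $L_n$. Let $u\in G$ equal $\delta$ at the coordinates $0,\dots,n$ and $1$ at all other coordinates. Take any $g\in G^A$ such that $\ell\subseteq g$ and $g(a)=u$ for all $a\in F_n$. If $\beta\in\Gamma$ and we replace $\delta$ by $x^i_\beta(a)$ in $g(a)$ for each $a\in F_n$, we obtain a point of $\tube_n(x^i_\beta)\subseteq V_i$. By the choice of $\delta$, every neighbourhood of $g$ contains such points for both values of $i$, a contradiction.

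By Proposition~\ref{prop.main}, $G^A\times B(\aleph_1)$ is not strongly zero-dimensional. Let $L$ and $L'$ be disjoint stationary sets of countable limit ordinals. Then $\{(e,e):e\in E\}$ is a clopen discrete subspace of $(L\cup E)\times(L'\cup E)$. By Remark~\ref{rem.retract}, the space
\[
G^A\times\big((L\cup E)\times(L'\cup E)\big)^\omega
\]
is not strongly zero-dimensional, and it is a countable product of stationary sets.
\end{proof}

\section{Proof of Proposition~\ref{prop.main}}\label{sect.proof}

Fix a track system $N$ on $X$ with set of labels $E$. Let $D$ be the discrete space that consists of all tracks and one extra point $\star$. Then $D^\II$ is homeomorphic to $B(|E|)$.

\begin{notation}
Let $\ell$ be a track with domain $\{a_1,\dots,a_j\}$, where $0=a_0<\dots<a_j$.
\begin{itemize}
\item $d_\ell\in D^\II$ is given by $d_\ell([a_i,a_{i+1}]):=\ell\res\{a_1,\dots,a_i\}$ for $i<j$, and $d_\ell(I):=\star$ for all other $I\in\II$.
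\item $\bx(\ell):=N(\ell^-)\times\{d\in D^\II:d(I)=d_\ell(I)\text{ for every step $I$ of }\ell\}$ if $j>0$.
\item $\bx(\varnothing):=X\times D^\II$.
\end{itemize}
Define $f\colon X\times D^\II\to[0,1]$ by
\[
f(p,d):=\sup\{\en(\ell):\ell\text{ is a track and }(p,d)\in\bx(\ell)\}.
\]
\end{notation}

\noindent Thus the coordinate of a step records the part of the track that precedes this step. Neither $d_\ell$ nor $\bx(\ell)$ depends on the last label of $\ell$.

\begin{remark}\label{rem.box}\mbox{}
\begin{itemize}
\item[a.] Each $\bx(\ell)$ is clopen, and $\bx(\ell')\subseteq\bx(\ell)$ if $\ell$ is an initial segment of $\ell'$.
\item[b.] $f(p,d_\ell)\geqslant\en(\ell)$ for all $p\in N(\ell)$, and $f(p,d_\varnothing)=0$ for all $p\in X$.
\item[c.] For each $I\in\II$, the set $W_I:=\bigcup\{\bx(\ell):I\text{ is the last step of }\ell\}$ is clopen.
\end{itemize}
\end{remark}

\begin{proof}
Parts (a) and (b) are immediate. For (c), consider the clopen partition of $X\times D^\II$ by the value of $d(I)$. If $I$ is the last step of $\ell$, then $\bx(\ell)$ lies in the piece where $d(I)=\ell^-$, and it is determined by $\ell^-$ and $I$. So the trace of $W_I$ on each piece is empty or is a single box.
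\end{proof}

Two lemmas remain, one for each assumption on the track system. Their proofs are given in Section~\ref{sect.lemmas}.

\begin{lemma}\label{lem.cont}
If the track system is thin, then $f$ is continuous.
\end{lemma}

\begin{lemma}\label{lem.sep}
If the track system is rich, then every clopen subset of $X\times D^\II$ that contains $f^{-1}(0)$ meets $f^{-1}(1)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop.main}]
By Lemmas~\ref{lem.cont} and~\ref{lem.sep}, the function $f$ shows that $X\times D^\II$ is not strongly zero-dimensional.
\end{proof}

\section{Proofs of Lemmas~\ref{lem.cont}, \ref{lem.sep}, and~\ref{lem.cat}}\label{sect.lemmas}

\begin{proof}[Proof of Lemma~\ref{lem.cont}]
Each set $\{f>c\}$ is a union of boxes, so $f$ is lower semicontinuous. Suppose that $f(p,d)<c\leqslant1$. We need a neighbourhood of $(p,d)$ on which $f\leqslant c$.

Apply thinness to $p$ and $J:=(f(p,d),c)$ to get $O$ and $F$. Let $\mathcal J$ be the finite set of those $I\in\II$ that have a point of $F$ strictly between their endpoints. For $I\in\mathcal J$ we have $\max I>f(p,d)$, so $(p,d)\notin W_I$. By Remark~\ref{rem.box}(c),
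\[
O':=(O\times D^\II)\setminus\bigcup_{I\in\mathcal J}W_I
\]
is a neighbourhood of $(p,d)$.

Suppose that $(p',d')\in O'\cap\bx(\ell)$ and $\en(\ell)\geqslant c$. By Remark~\ref{rem.box}(a), $(p',d')\in W_I$ for every step $I$ of $\ell$, so no step of $\ell$ belongs to $\mathcal J$. Since $F\subseteq(0,\en(\ell))$, it follows that $F\subseteq\dom(\ell^-)$. But $p'\in O\cap N(\ell^-)$, contrary to the choice of $O$ and $F$. Hence $f\leqslant c$ on $O'$.
\end{proof}

The next proof is the reverse induction~\cite{Pat} mentioned in the introduction. We carry a supposed failure to subsets on which more and more coordinates are fixed, and refute it at the limit point.

\begin{proof}[Proof of Lemma~\ref{lem.sep}]
Assume that a clopen set $U$ contains $f^{-1}(0)$ and misses $f^{-1}(1)$. We use the following terms.
\begin{itemize}
\item A \emph{position} is a pair $(\ell,H)$ such that $H$ is $\ell$-large and $H\times\{d_\ell\}\subseteq U$.
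\item A position $(\ell',H')$ \emph{extends} $(\ell,H)$ iff $\ell$ is an initial segment of $\ell'$ and $H'\subseteq H$.
\item A position $(\ell,H)$ is \emph{blocked} on $I\in\II$ iff $\en(\ell)=\min I$ and no position $(\ell',H')$ that extends it has $\en(\ell')=\max I$.
\end{itemize}
A blocked position remains blocked when $H$ is replaced by an $\ell$-large subset.

\emph{Claim 1.} If a position is blocked on $I$, then some extension of it is blocked on one of the two halves of $I$.

Indeed, if the position is not itself blocked on the left half, then it has an extension whose track ends at the midpoint of $I$. This extension is blocked on the right half.

\emph{Claim 2.} Let $(\ell,H)$ be blocked on $I$, and let $d'$ be obtained from $d_\ell$ by changing the value at $I$ to $\ell$. Then there is an $\ell$-large $H'\subseteq H$ such that $H'\times\{d'\}$ misses $U$.

Indeed, the set $\{p\in X:(p,d')\in U\}$ is clopen. By (R1) there is an $\ell$-large $H'\subseteq H$ such that $H'\times\{d'\}$ lies in $U$ or misses $U$. Suppose that it lies in $U$. By (R2) there are a track $\ell'=\ell\cup\{(\max I,e)\}$ and an $\ell'$-large $H''\subseteq H'$. Whatever $e$ is, we have $d_{\ell'}=d'$. So $(\ell',H'')$ is a position that extends $(\ell,H)$, and $\en(\ell')=\max I$. This is impossible, and Claim 2 follows.

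By (R0), choose a $\varnothing$-large set $H_0$, and put $\ell_0:=\varnothing$ and $I_0:=[0,1]$. By Remark~\ref{rem.box}(b), $(\ell_0,H_0)$ is a position, and no position has a track that ends at $1$. So $(\ell_0,H_0)$ is blocked on $I_0$.

We continue by recursion. Suppose that $(\ell_n,H_n)$ is blocked on $I_n$. Put $d_n:=d_{\ell_n}$, and let $d'_n$ be obtained from $d_n$ by changing the value at $I_n$ to $\ell_n$. Shrink $H_n$ by the rule $\sigma$ of (R3), shrink the result by Claim 2, and then apply Claim 1. This gives an extension $(\ell_{n+1},H_{n+1})$ of $(\ell_n,H_n)$ such that
\begin{itemize}
\item[1.] $(\ell_{n+1},H_{n+1})$ is blocked on a half $I_{n+1}$ of $I_n$,
\item[2.] $H_{n+1}\subseteq\sigma(\langle\ell_i,H_i\rangle_{i\leqslant n})$,\quad and
\item[3.] $H_{n+1}\times\{d_n\}$ lies in $U$, while $H_{n+1}\times\{d'_n\}$ misses $U$.
\end{itemize}

By (2) and (R3) there is a point $p\in\bigcap_nH_n$. All steps added in passing from $\ell_n$ to $\ell_{n+1}$ are subsets of $I_n$. Hence $d_n$, $d'_n$, and $d_{n+1}$ agree at every $I\in\II$ that is not a subset of $I_n$. By (1), $I_n$ has length $2^{-n}$, so each $I\in\II$ is a subset of only finitely many $I_n$. Therefore the sequences $\langle d_n\rangle_{n\in\omega}$ and $\langle d'_n\rangle_{n\in\omega}$ converge to the same point $d\in D^\II$. By (3), $(p,d_n)\in U$ and $(p,d'_n)\notin U$ for all $n$. So $(p,d)$ lies on the boundary of the clopen set $U$, a contradiction.
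\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.cat}]
(a) We work in $[k]$. Let $\Omega^i$ be the union over $n$ of the interiors of the closures of the sets $S^i_n$. By assumption, the open sets $\Omega^0$ and $\Omega^1$ are disjoint. Let $R$ be the union of the boundaries of all these closures; it is a meagre $F_\sigma$-set. Every point of $S^i_n\setminus R$ lies in $\Omega^i$. Hence
\[
[k]\setminus R\subseteq\Omega^0\cup\Omega^1\qquad\text{and}\qquad\Omega^i\setminus R\subseteq\bigcup_nS^i_n\quad\text{for }i<2.
\]
One of the two $G_\delta$-sets $(H\cap\Omega^i)\setminus R$ is nonmeagre, and it is as required.

(b) The set $H$ is comeagre in a nonempty open rectangle $W\times W'$, where $W\subseteq P$ corresponds to the coordinate $a$. By the Kuratowski--Ulam theorem~\cite[8.41]{Kech}, for comeagre many $e\in W$ the section of $H$ at $e$ is comeagre in $W'$. These sections are $G_\delta$-sets, and a comeagre subset of $W$ contains a Cantor set.

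(c) Every fat set is $G_\delta$ in $P^\Lambda$, so we can fix a complete compatible metric on each of them. Let $H_0\supseteq\dots\supseteq H_n$ be given, where $H_i$ is $k_i$-fat. Cover $H_n$ by countably many relatively open sets that have diameter less than $2^{-n}$ in each of the metrics of $H_0,\dots,H_n$. One of them is $k_n$-fat; let it be the value of $\sigma$.

Suppose that an infinite sequence follows this rule, and choose $x_n\in H_n$ for all $n$. For each $i$, the sequence $\langle x_n\rangle_{n\geqslant i}$ is Cauchy in $H_i$, so it converges to a point of $H_i$. This limit does not depend on $i$, and therefore it belongs to $\bigcap_iH_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} H.\,R.\,Bennett, \emph{Point-countability in linearly ordered spaces}, Proc. Amer. Math. Soc. 28 (1971).

\bibitem{Char} M.\,G.\,Charalambous, \emph{Dimension Theory: A Selection of Theorems and Counterexamples}, Springer, 2019.

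\bibitem{Eng} R.\,Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{Erdos} P.\,Erd\H{o}s, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. 41 (1940).

\bibitem{FKT} W.\,G.\,Fleissner, N.\,Kemoto, J.\,Terasawa, \emph{Strong zero-dimensionality of products of ordinals}, Topology Appl. 132 (2003).

\bibitem{Fora} A.\,A.\,Fora, \emph{On the covering dimension of subspaces of product of Sorgenfrey lines}, Proc. Amer. Math. Soc. 72 (1978).

\bibitem{Kech} A.\,S.\,Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KS} N.\,Kemoto, P.\,J.\,Szeptycki, \emph{Topological properties of products of ordinals}, Topology Appl. 143 (2004).

\bibitem{Mich63} E.\,Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. 69 (1963).

\bibitem{Mich71} E.\,Michael, \emph{Paracompactness and the Lindel\"of property in finite and countable Cartesian products}, Compositio Math. 23 (1971).

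\bibitem{Mrowka} S.\,Mr\'owka, \emph{Recent results on $E$-compact spaces}, in: TOPO 72, Lecture Notes in Math. 378, Springer, 1974.

\bibitem{NyikosS} P.\,Nyikos, \emph{The Sorgenfrey plane in dimension theory}, Fund. Math. 79 (1973).

\bibitem{NyikosNA} P.\,Nyikos, \emph{On some non-Archimedean spaces of Alexandroff and Urysohn}, Topology Appl. 91 (1999).

\bibitem{Pat} M.\,Patrakeev, \emph{Reverse induction proof of D property of the countable power of the Sorgenfrey line}, arXiv preprint, 2020.

\bibitem{Prz} T.\,C.\,Przymusi\'nski, \emph{On the dimension of product spaces and an example of M.\,Wage}, Proc. Amer. Math. Soc. 76 (1979).

\bibitem{Ter} J.\,Terasawa, \emph{On the zero-dimensionality of some non-normal product spaces}, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A 11 (1972).

\bibitem{Wage} M.\,L.\,Wage, \emph{The dimension of product spaces}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978).

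\end{thebibliography}

\end{document}
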